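\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\PA{Painlev\'e }
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{R.~Fuchs' problem for linear equations of the third order and the sixth \PA equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In 1911 R.~Fuchs observed that the linear equations attached to certain algebraic solutions of the sixth \PA equation are hypergeometric equations, written in a variable which depends on the time \cite{Fu}. Ohyama and Okumura \cite{OO} studied the same phenomenon for the other five equations. They listed the rational covers which carry Whittaker's equation $W_{k,m}$, or its degenerate form $DW_m$, to a linear equation of the \PA type. Up to B\"acklund transformations, these covers give the symmetric solutions and all algebraic solutions except two, whose linear equations are elementary.

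The second order is now well understood. Loray, Pereira and Touzet \cite{LPT}, extending Corlette and Simpson \cite{CS}, proved that every irregular integrable system with Galois group $SL_2$ comes from a curve. Diarra and Loray \cite{DL} deduced the classification of algebraic solutions of irregular Garnier systems. An algebraic isomonodromic family is an integrable system with algebraic coefficients, so the question makes sense in every order.
\begin{quote}
{\bf R.~Fuchs' Problem}\quad Is a given integrable system obtained from one ordinary differential equation by an algebraic substitution and a gauge transformation? If not, which systems take the place of that equation?
\end{quote}

We answer this question for irregular systems of rank three which can be solved in closed form. Closed forms are built from multiple Euler--Laplace integrals with arbitrary complex exponents and from Fuchsian functions, by composition, quadrature and inversion. Pull-backs of confluent hypergeometric equations are a very special case.

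Our first result holds in every rank and in any number of variables (Theorem \ref{any}). An irregular system with simple Galois group which is solvable in closed form is a pull-back of an algebraic isomonodromic family of Birkhoff systems
$$\frac{\partial Y}{\partial x}=\Big(U+\frac Vx\Big)Y,$$
and the number of parameters of the family is smaller than the rank of the group. In rank two there is no parameter, and we come back to the covers of \cite{OO}.

In rank three we obtain a classification (Theorem \ref{three}). The system is a pull-back of the equation of ${}_2F_2$, of the Laplace transform of a fixed Fuchsian equation of order at most two with four singular points, or of the system in two variables attached to an algebraic solution of the sixth \PA equation. All systems of the last kind are solvable in closed form. Thus {\it among solvable irregular systems of rank three with simple Galois group, the exceptions to R.~Fuchs' problem are given exactly by the algebraic solutions of the sixth \PA equation}. These solutions are listed in \cite{LT}. The theorem also applies in one variable, where it describes the solvable irregular equations of the third order. Finally we show, by an example built from the first \PA equation, that the classification is false without solvability (Theorem \ref{heat}).

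For $E$-functions, Gorelov \cite{Go} reduced the second order to ${}_1F_1$, and Fres\'an and Jossen \cite{FJ} found a non-hypergeometric example of the third order. For Fuchsian equations a reduction to hypergeometric functions already fails in the second order; see \cite{FLQ}. Rigid integral local systems of rank three were studied by Langer and Simpson \cite{LS}. We know of no earlier classification for irregular systems of rank three.

Several known ideas enter the proof. The replacement of $e^f$ by $e^{sf}$ is the rescaling used for Frobenius manifolds \cite{Du} and in irregular Hodge theory \cite{Sa2}. Our use of differential forms follows Ax \cite{Ax} and \cite{BCFN}. The passage from complex to rational exponents is Simpson's method \cite{Si}.

Sections \ref{closed} and \ref{birk} contain the definitions and the known results that we need. Section \ref{gm} reduces closed forms to a single integral and studies its dependence on $s$. The theorems are proved in section \ref{trans}.

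\section{Remarks on systems and closed forms}\label{closed}

\subsection{Systems}
Let $K$ be a finite extension of $K_0=\C(z_1,\dots,z_p)$, $p\ge1$, and put $\partial_i=\partial/\partial z_i$. We regard the elements of $K$ as meromorphic functions on a ball, which we shrink when necessary. A {\it system} $E$ of rank $n$ over $K$ is an equation
$$dY=AY,\qquad dA=A\wedge A,$$
where $A$ is an $n\times n$ matrix of $1$-forms over $K$. We identify it with its differential module.

Two systems are {\it equivalent} if they differ by a gauge transformation over $\bar K$ and the addition of a closed scalar form. This means that their endomorphism algebras, with their connections, are isomorphic over $\bar K$. Every system is equivalent to a trace-free one. Let $\fs$ be the Lie algebra of the differential Galois group of the latter. We call $E$ {\it simple} if $\fs$ is simple and irreducible on $\C^n$, and {\it irregular} if the trace-free system is not regular singular. Over $\bar K$, every system is built from simple systems and systems of rank one by tensor products and extensions. An irreducible system of rank two or three is simple or has Liouvillian solutions.

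We use differential Galois theory as in \cite{PS}. A finite extension of $K$ changes neither $\fs$ nor regularity. After such an extension and a gauge transformation, the Galois group $S$ is connected, $A$ takes values in $\fs$, and $Y$ takes values in $S$. Regularity is preserved by pull-backs, tensor constructions and subquotients. If $E$ is simple and irregular, its adjoint system, with fibre $\fs$, is irregular, since a tensor power of $E$ is a representation of $\Ad S$.

\subsection{Closed forms}
An {\it integrand} $I$ over a smooth affine variety $T$ consists of a smooth affine morphism $X\to T$, a function $f\in\mathcal O(X)$ and a regular singular integrable connection $\Phi$ on $X$. It is {\it elementary} if
$$\Phi=g^\lambda=g_1^{\lambda_1}\cdots g_r^{\lambda_r},\qquad g_j\in\mathcal O(X)^\times,\quad\lambda_j\in\C .$$
Let $M(I)$ be the total relative de Rham cohomology of $e^f\Phi$. When it is a vector bundle, which is the case after shrinking $T$, we call it a {\it Gauss--Manin system}. It then commutes with base change, and it governs the integrals $\int e^f\Phi$. Disjoint unions and products of integrands give direct sums and tensor products. By an integrand over a function field we mean one over some model of that field.

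An integrable system $dZ=CZ$ on $T$ is {\it basic} if each of its composition factors is regular singular or occurs in the Gauss--Manin system of an elementary integrand. Consider towers $K=F_0\subset F_1\subset\cdots$ of fields of meromorphic functions on the ball, in which each step $F\subset F'$ is of one of two kinds.
\begin{itemize}
\item[(I)] $F'=F(y)$, where all $\partial_iy$ lie in $F$.
\item[(II)] $F'=F(a,Z(a))$. Here $Z$ is a local fundamental matrix of a basic system on $T$, and $a$ is a holomorphic map to $T$ satisfying $\dim T$ equations $P_j(a,Z(a))=0$. The $P_j$ are polynomials over $F$, and the Jacobian of the equations with respect to $a$ is not identically zero along this solution.
\end{itemize}
All these fields are stable under the $\partial_i$. Step (II) includes algebraic extensions, substitution of known functions into $Z$, and inversion. A system is {\it solvable in closed form}, or briefly {\it solvable}, if it has a non-zero solution in such a tower. This property depends only on the equivalence class.

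\section{Birkhoff systems}\label{birk}

\subsection{The Laplace transform}
Let $F$ be a field of characteristic zero. A free $F[s^{\pm1}]$-module of finite rank with a connection $\partial_s$ is of {\it Birkhoff type} if it is regular singular at $0$ and its exponential factors at $\infty$ have the form $e^{u_is}$, $u_i\in\bar F$. We use four known facts.
\begin{itemize}
\item[(L)] Let $N$ be a holonomic $F[u]\langle\partial_u\rangle$-module which is regular everywhere, infinity included. Put $s=-\partial_u$ and $\partial_s=u$. Then $N[s^{-1}]$ is of Birkhoff type, and the $u_i$ are the finite singular points of $N$. Every module of Birkhoff type arises in this way \cite{Mal}, \cite[Ch.~V]{Sa1}.
\item[(B)] Over $\bar F$, an irreducible module of Birkhoff type is given by an equation $\partial_sY=(U+V/s)Y$ with $U$ diagonal \cite{Bol}, \cite[Ch.~IV]{Sa1}.
\item[(S)] A module of Birkhoff type over $\C$ is determined by the $u_i$, the formal monodromy and the Stokes matrices. If the $s$-equation of an integrable system on $T\times\C^*$ is of Birkhoff type, the last two data are locally constant on a dense Zariski open subset of $T$ \cite[Ch.~II]{Sa1}.
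\item[(H)] An irreducible connection on $\C^*$ which is regular singular at $0$ and has irregularity one at $\infty$ is hypergeometric \cite[Theorem 3.7.1]{K1}.
\end{itemize}
A {\it Birkhoff family} over $T$ is an algebraic integrable system on $\C^*\times T$, with coordinates $(x,t)$, whose $x$-equation is $\partial_xY=(U(t)+V(t)/x)Y$ with $U$ diagonal.

\subsection{The sixth \PA equation}\label{p6}
Let $U=\mathrm{diag}(0,1,t)$. The system
\begin{equation}\label{dual}
\frac{\partial Y}{\partial x}=\Big(U+\frac{V(t)}x\Big)Y,\qquad
\frac{\partial Y}{\partial t}=\big(xU'+B(t)\big)Y
\end{equation}
is integrable if and only if
\begin{equation}\label{P6}
[U,B]=[U',V],\qquad V'=[B,V].
\end{equation}
Let $\mu$ be an eigenvalue of $V$, and factor $V-\mu=PR$ through its image. Then $x^\mu\int e^{xu}(U-u)^{-1}P\phi(u)\,du$ satisfies the $x$-equation when
\begin{equation}\label{fuchs}
\frac{d\phi}{du}=R(U-u)^{-1}P\phi .
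\end{equation}
This is a Fuchsian system of rank at most two with singular points $0,1,t,\infty$. Through it, \eqref{P6} modulo diagonal gauge transformations is the sixth \PA equation with arbitrary parameters \cite{Ha}, \cite{Maz}, \cite{Bo1}.

We use the sixth equation in the form \eqref{P6}. This includes the degenerate solutions for which $V-\mu$ has rank one; they give Humbert's function $\Phi_2$. Up to symmetries, the algebraic solutions which are not of Riccati type consist of three continuous families, Picard's algebraic solutions and $45$ exceptional solutions \cite{LT}. Our proofs do not depend on this list.

\section{Gauss--Manin systems}\label{gm}

\subsection{Reduction to one integral}

\begin{proposition}\label{reduce}
Let $E$ be simple, irregular and solvable. After a finite extension of $K$, there is an elementary integrand $I$ over $K_0$ such that $\End E$ belongs to the Tannakian category generated by $K\otimes M(I)$.
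\end{proposition}
\begin{proof}
We may assume that $A$ and $Y$ take values in $\fs$ and $S$. Since $S$ fixes no non-zero vector, the tower has a step $F\subset F'$ with
$$\trdeg F(Y)/F=\dim\fs>\trdeg F'(Y)/F'.$$
Put $L=F'(Y)$. Let $\Omega^0_L\cong\Omega_{L/K}$ be the space of forms in $\Omega_{L/\C}$ which vanish on all $\partial_i$. The Lie derivatives along the $\partial_i$ make it a differential module. Horizontal forms which are independent over $\C$ are independent over $L$.

Put $\theta=Y^{-1}(dY-AY)$. For a step (II) put $\eta=Z^{-1}(dZ-a^*C\,Z)$, where $Z$ stands for $Z(a)$. The entries of these matrices lie in $\Omega_L^0$, and
\begin{equation}\label{MC}
d\theta=-\theta\wedge\theta,\qquad d\eta=-\eta\wedge\eta .
\end{equation}
By Cartan's formula they are horizontal. The Jacobian condition shows that the entries of $\eta$ span $\Omega_{F'/F}$. For a step (I) put $\eta=dy$, which is horizontal in $\Omega_{F'/F}$ and spans it. Applying this to the earlier steps, we get a basis $\omega_1,\omega_2,\dots$ of $\Omega_F^0$ in which the connection is strictly triangular.

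Let $\mathfrak d$ be the complex Lie algebra of $F$-derivations of $L$ which commute with the $\partial_i$. Since $\Omega_{L/F}$ is spanned by horizontal forms, $\mathfrak d$ is dual to the space of these forms. The maps $\xi\mapsto\theta(\xi)$ and $\xi\mapsto\eta(\xi)$ are Lie algebra homomorphisms, and $\theta(\mathfrak d)=\fs$. The kernel of $\eta$ consists of $F'$-derivations, so its dimension is less than $\dim\fs$. Its image under $\theta$ is an ideal, hence zero. Therefore the step is of kind (II), and
$$\langle\theta\rangle\subset\langle\eta\rangle+J .$$
Here the brackets denote the complex span of the entries, and $J$ is the space of horizontal forms in $L\otimes_F\Omega_F^0$.

The algebra $\mathfrak d$ acts on these three spaces by Lie derivatives. By \eqref{MC}, $\xi$ sends $\theta$ to $-[\theta(\xi),\theta]$, and similarly for $\eta$. In particular $\mathfrak d\langle\theta\rangle=\langle\theta\rangle$. The action on $J$ is nilpotent: if $\sum_{j\le l}c_j\omega_j$ is horizontal, then $c_l$ is constant, and $\xi$ sends this form to $\sum_{j<l}\xi(c_j)\omega_j$. It follows that $\langle\theta\rangle\subset\langle\eta\rangle$.

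Write $(\eta,\theta)=\sum e_j\eta_j$, where the $\eta_j$ form a basis of $\langle\eta\rangle$ and the $e_j$ are pairs of constant matrices. The span $\mathfrak k$ of the $e_j$ meets $0\oplus\fs$ trivially. The forms $\eta_i\wedge\eta_j$, $i<j$, are independent, so \eqref{MC} shows that $\mathfrak k$ is a Lie algebra. Its algebraic hull has derived algebra $[\mathfrak k,\mathfrak k]$ by Chevalley's theorem, and thus does not contain $0\oplus\fs$.

On a model of $L$, the system $a^*C\oplus E$ is gauge equivalent to the system with matrix $-(\eta,\theta)$. Restrict it to a general subvariety which is dominant and generically finite over the $z$-space, and take the function field of this subvariety as the new $K$. The Galois Lie algebra of $a^*C\oplus E$ over $K$ maps onto $\fs$ and does not contain $0\oplus\fs$. Hence its map to $\fs$ factors through the Galois Lie algebra of $a^*C$, and then through that of the semisimplification of $a^*C$.

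Write this semisimplification as $M_1\oplus M_2$, where $M_1$ is regular singular and the factors of $M_2$ occur in some elementary $M(I)$. The kernels of the actions on $M_1$ and on $M_2$ are commuting ideals, so one of them maps to zero in $\fs$. After a further finite extension, $\End E$ therefore lies in the category generated by $M_1$ or by $M_2$. Irregularity excludes $M_1$. Finally we regard $I$ as an integrand over $K_0$.
\end{proof}

\subsection{The family $e^{sf}$}
Let $I$ be an integrand over $K_0$. Let $N(I)$ be the sum of the cohomology modules of the direct image of $\Phi$ under $(z,f)$, with $u$ as the last coordinate. It is regular holonomic. It is computed by the relative de Rham complex with coefficients in $\Phi[\partial_u]$ and differential $\nabla-df\,\partial_u$. Hence
$$\cN(I):=N(I)[s^{-1}]$$
is the Gauss--Manin system of $e^{sf}\Phi$. By (L) it is free over $K_0[s^{\pm1}]$ and its $s$-equation is of Birkhoff type. Its restriction to $s=1$ is $M(I)$.

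\begin{lemma}\label{basic}
1) Every horizontal element of $M(I)$ lifts to an element of $\cN(I)$ killed by all $\partial_i$.

2) Let $M$ be an irreducible system over $K$. If $M\boxtimes s^\alpha$ is a subquotient of $K\otimes\cN(I)$, then $M$ is regular singular.

3) The inverse of $\det\cN(I)$ is $\cN(I')$ for an elementary integrand $I'$.
\end{lemma}
\begin{proof}
1) Consider the de Rham cohomology of $N(I)$ in the variables $z$. It is a direct limit, over open subsets of the $z$-space, of regular holonomic modules on the $u$-line. By (L) it has no $(s-1)$-torsion after $s$ is inverted. The long exact sequence for multiplication by $s-1$ gives the claim.

2) Let $Q$ be the simple module on the $u$-line with $Q[s^{-1}]=s^\alpha\C[s^{\pm1}]$. Localization at $s$ is exact, and a simple module which survives it is the socle of its localization. So $M\boxtimes Q$ is a composition factor of $K\otimes N(I)$, and is regular.

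3) Integrability and (L) give $\det\cN(I)=e^{sh}s^\alpha M$, with $h\in K_0$, $\alpha\in\C$ and $M$ of rank one over $K_0$. By 2), applied to a tensor power twisted by $e^{-sh}$, the system $M$ is regular singular. Every closed rational $1$-form is $df_0+\sum\lambda_j\,dg_j/g_j$, so $M=g^\lambda$. The factor $s^{-\alpha}$ comes from $\int e^{sv}v^{\alpha-1}dv$.
\end{proof}

Put $\cN=\cN(I)$, and regard it as a connection on $T\times\C^*$, where $T$ is a model of $K$. Let $\cG$ be its Galois group at a point $(c,1)$. Let $G$ and $H$ be the Galois groups of the restrictions to $T\times\{1\}$ and to $\{c\}\times\C^*$. We denote the Lie algebras by $\mathfrak G,\mathfrak g,\mathfrak h$; they do not change under finite covers. We take $c$ generic over a countable algebraically closed field $k_0$ over which $T$, $I$ and the countably many irreducible objects of the Tannakian category of $\cN$ are defined. Restriction to $c$ is then an extension of constants.

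\begin{lemma}\label{ideal}
Both $\mathfrak g$ and $\mathfrak h$ are ideals of $\mathfrak G$.
\end{lemma}
\begin{proof}
We may take $K=K_0$. Let $\Gamma$ be $G$ or $H$. By Chevalley's theorem, $\Gamma$ is the stabilizer of a line $\ell$ in the fibre of a direct summand $\mathcal V$ of a sum of tensor powers of $\cN$. It suffices to find a $\mathfrak G$-stable subspace which contains $\ell$ and on which $\Gamma$ acts by scalars. Indeed, the Lie algebra of $\Gamma$ then consists of the elements of $\mathfrak G$ which are scalar on this subspace.

For $\Gamma=G$, the line gives a subsystem $e^{f_0}g^\lambda$ of $\mathcal V|_{s=1}$. Put $\mathcal L=e^{sf_0}g^\lambda$. The elements of $\mathcal V\otimes\mathcal L^{-1}$ killed by the $\partial_i$ span a subconnection. Its twist by $\mathcal L$ contains $\ell$ by Lemma \ref{basic}.1), and $G$ acts on it by scalars.

For $\Gamma=H$, the line is spanned by a section $v$ of $\mathcal V|_c$ with $\partial_sv=(h+\alpha/s)v$. The numbers $h$ and $\alpha$ are algebraic over $k_0(c)$, so we may regard them as algebraic functions of $z$. The function $\alpha$ is constant, being an exponent of an integrable system along $s=0$. The solutions of this equation in $\bar K\otimes\mathcal V$ are preserved by the operators $\partial_i-s\,\partial_ih$. Hence they span a subconnection over a finite cover. Its fibre is the required subspace.
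\end{proof}

Let $E$ be simple. A {\it rescaling} of $E$ is an integrable system $\cE$ over some $\bar K[\sigma^{\pm1}]$, $\sigma^l=s$, with two properties: $\cE|_{\sigma=1}$ is equivalent to $E$, and $\End\cE$ belongs to the Tannakian category generated over this ring by some $\cN(I)$. The integrand need not be elementary.

\begin{lemma}\label{unique}
Two rescalings of $E$ have isomorphic endomorphism algebras after a further root of $s$ is adjoined.
\end{lemma}
\begin{proof}
Take the union of the two integrands. We obtain two homomorphisms $\rho_1,\rho_2:\cG^0\to PGL_n$ which agree on $G^0$. This subgroup is normal by Lemma \ref{ideal}, so $\rho_1(\gamma)^{-1}\rho_2(\gamma)$ centralizes $\fs$ for every $\gamma$. By Schur's lemma $\rho_1=\rho_2$.
\end{proof}

\subsection{Kummer twists}
The next proposition is the place where elementary integrands differ from general ones. We write $\mathbf e(\lambda)=(e^{2\pi i\lambda_j})_j$.

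\begin{lemma}\label{rational}
Let $\Sigma\subset\C^r$ be non-empty and stable under $\mathrm{Aut}(\C/\bar\Q)$. Suppose that $\Sigma=\mathbf e^{-1}(\Sigma')$, where $\Sigma'\subset(\C^*)^r$ is a union of constructible sets defined over $\bar\Q$. Then $\Sigma$ meets $\Q^r$.
\end{lemma}
\begin{proof}
Closures and generic points are taken over $\bar\Q$. Choose a point of $\Sigma$ of maximal transcendence degree $\delta$, and let $\Lambda$ be its closure. All generic points of $\Lambda$ lie in $\Sigma$. If $q\in\Sigma'$, then $\Sigma'$ contains a dense open subset of the closure of $q$. The preimage of this subset is not covered by countably many varieties of smaller dimension, so $\trdeg q\le\delta$.

Let $\Lambda'$ be the closure of $\mathbf e(\Lambda)$. By Baire's theorem, some generic point of $\Lambda$ maps to a generic point of $\Lambda'$. Hence $\dim\Lambda'\le\dim\Lambda$, and $\Sigma'$ contains a dense open subset of $\Lambda'$. By Ax's theorem \cite{Ax}, the complex Zariski closure of $\mathbf e(\Lambda)$ is a coset of a subtorus. So $\Lambda'=\mathbf e(\Lambda)$, and $\Lambda$ is given by equations $\ell_j(\lambda)=c_j$ with integral linear forms $\ell_j$. Both $c_j$ and $e^{2\pi ic_j}$ are algebraic, so $c_j\in\Q$ by the Gelfond--Schneider theorem. Torsion points are therefore dense in $\Lambda'$.
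\end{proof}

\begin{proposition}\label{twist}
Let $I$ be an elementary integrand over a point, and let $l\ge2$. No irreducible subquotient $\mathcal W$ of $\cN(I)$ satisfies $\mathcal W\otimes s^{1/l}\cong\mathcal W$.
\end{proposition}
\begin{proof}
Such a $\mathcal W$ has rank at least two. So it is the transform of the minimal extension of a non-constant irreducible local system $\mathbb V$ which occurs in $N(I)$. The twist by $s^{1/l}$ corresponds to the middle convolution $MC_\chi$, where $\chi$ is a primitive $l$-th root of unity \cite{K2}, \cite[\S1.1]{DS}. Thus the existence of $\mathcal W$ is equivalent to the existence of such a $\mathbb V$ with $MC_\chi\mathbb V\cong\mathbb V$.

Let $\Sigma$ be the set of $\lambda\in\C^r$ for which this happens for some $(X,f,g)$, and suppose $\Sigma\neq\emptyset$. The condition on $\mathcal W$ is algebraic, so $\Sigma$ is stable under $\mathrm{Aut}(\C/\bar\Q)$. For fixed $(X,f,g)$, the map $f$ is a topological fibration over a Zariski open set. There the local system of $N(I)$ is the cohomology of a finite complex whose differentials and monodromy matrices are Laurent polynomials in $\mathbf e(\lambda)$ over $\mathbb Z$. Middle convolution is given by linear algebra. By elimination of quantifiers, the condition on $\mathbb V$ is constructible in $\mathbf e(\lambda)$ over $\bar\Q$. By Lemma \ref{rational} we may assume $\lambda\in\Q^r$.

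Now $\mathbb V$ occurs in the cohomology of a family of varieties. It therefore underlies a polarizable complex variation of Hodge structure, whose filtration is unique up to an integral shift \cite[1.13]{De}. We use the following result (\cite[Theorem 3.1.2(2)]{DS}; see \cite[\S3]{DR} for arbitrary monodromy at infinity). The local system $MC_\chi\mathbb V$ carries such a variation. At a finite singular point, the Hodge numbers of its vanishing cycles with eigenvalue $\chi\epsilon$ are those of $\mathbb V$ with eigenvalue $\epsilon$, up to a shift. The shift is $1$ if $\epsilon$ lies in a certain half-open arc with end points $1$ and $\chi^{-1}$, and is $0$ otherwise.

Take a finite singular point, and let $\nu>0$ be the dimension of the space of vanishing cycles. The set of eigenvalues is stable under multiplication by $\chi$, so it meets both the arc and its complement. Hence $MC_\chi$ raises the sum of the Hodge degrees of this space by a number strictly between $0$ and $\nu$. A shift of the filtration changes that sum by a multiple of $\nu$. This is a contradiction.
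\end{proof}

\section{Transformations of Birkhoff families}\label{trans}

\subsection{Arbitrary rank}

\begin{proposition}\label{rescale}
A simple, irregular and solvable system $E$ has a trace-free rescaling $\cE$ over $\bar K[s^{\pm1}]$. Its $s$-equation is of Birkhoff type and has Galois Lie algebra $\fs$.
\end{proposition}
\begin{proof}
Take $I$ as in Proposition \ref{reduce}. By Lemma \ref{basic}.3) we may enlarge $I$ so that $\det\cN$ is trivial. Every irreducible representation of $\cG$ or of $H$ is then a subquotient of a tensor power of $\cN$. Enlarge $K$ so that $G$ is connected. Since $\pi_1(T)\times\pi_1(\C^*)$ maps onto $\cG/\cG^0$, we have $\cG=\cG^0H$, and $\cG/\cG^0$ is cyclic.

The algebra $\End E$ is given by a surjection $G\to\Ad S\subset PGL_n$. As $\mathfrak g$ is an ideal, this identifies $\fs$ with a simple factor of $\mathfrak G/\mathrm{rad}\,\mathfrak G$. Let $W$ be the sum of the $\cG$-conjugates of this factor. It is an irreducible representation of $\cG$. The ideal $\mathfrak h$ is stable under $\cG^0H$, so its projection to $W$ is $0$ or $W$.

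Suppose that it is $0$. Then $H$ acts on $W$ through a finite group, and the connection defined by $W$ has non-zero sections with $\partial_sv=\alpha v/s$ for some $\alpha\in\Q$. These span a subconnection. By irreducibility the connection is $M\boxtimes s^\alpha$, and $M$ is regular singular by Lemma \ref{basic}.2). But $M$ contains the adjoint system of $E$, which is irregular.

Hence $H$ and $\cG$ have the same image $\Gamma$ in $\mathrm{Aut}(W)$, and $\Gamma^0$ is the adjoint group of $W$. The cyclic group $\Gamma/\Gamma^0$, of order $l$ say, acts faithfully on the Dynkin diagram of $W$. Choose an irreducible representation of $\Gamma^0$ whose highest weight has trivial stabilizer. The induced representation of $\Gamma$ is irreducible, and is invariant under twisting by the characters of $\Gamma/\Gamma^0$. On $\{c\}\times\C^*$ these characters are the $s^{j/l}$. Proposition \ref{twist} gives $l=1$.

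So $W=\fs$, and the homomorphism $G\to\Ad S$ extends to $\cG$ and is surjective on $H$. It defines an Azumaya algebra with connection over $K[s^{\pm1}]$ which extends $\End E$. Over the principal ideal domain $\bar K[s^{\pm1}]$ this is a matrix algebra, by Tsen's theorem. Hence it is $\End\cE$ for a trace-free system $\cE$. The $s$-equation of $\End\cE$ is of Birkhoff type, and since $\cE$ is trace-free, so is that of $\cE$.
\end{proof}

\begin{theorem}\label{any}
Let $E$ be a simple irregular system over $K$, of any rank, which is solvable in closed form. Then $E$ is equivalent to the pull-back of a Birkhoff family $\cB$ over a variety $T$ by algebraic functions $x(z)\neq0$ and $t(z)$, where $t$ is dominant. Moreover:

1) the $x$-equation of $\cB$ is simple, with the same Lie algebra $\fs$;

2) $\mathrm{tr}\,U=0$, the ratios of the entries of $U$ define a generically finite map on $T$, and $\dim T<\mathrm{rank}\,\fs$;

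3) the characteristic polynomial of $x(z)U(t(z))$ has coefficients in $K$.
\end{theorem}
\begin{proof}
Take $\cE$ as in Proposition \ref{rescale}, with exponential factors $e^{u_is}$, $\sum u_i=0$. A conjugate of $\cE$ under $\mathrm{Gal}(\bar K/K)$ is again a rescaling of $E$. By Lemma \ref{unique}, the $u_i$ are the roots of a polynomial over $K$. They are not all zero, for otherwise the $s$-equation would have a commutative Galois group. Their span over $\Q$ has the dimension of the exponential torus, which is at most $\mathrm{rank}\,\fs$.

Let $x$ be a non-zero $u_i$, and enlarge $K$ so that $\cE$ and the $u_i$ are defined over it. Let $T$ be a model of the algebraic closure of $\C(u_1/x,\dots,u_n/x)$ in $K$. Let $t:T_K\to T$ be the projection from a model of $K$; its general fibres are connected. Shrink $T_K$ so that (S) applies. After a generically finite base change, $t$ has a section $\iota$.

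Use $w=xs$ in place of $s$, and put $\cB=\iota^*\cE$. The exponential factors $e^{(u_i/x)w}$ are constant along the fibres of $t$. By (S), the $w$-equations of $\cE$ and $t^*\cB$ are isomorphic at a generic point, hence over $\bar K$. Identify them. The difference of the two operators $\partial_i$ commutes with the irreducible $w$-equation, so it is scalar. Thus $\cE$ is equivalent to $t^*\cB$. Now apply (B) to $\cB$ and put $s=1$.
\end{proof}

\subsection{Rank two}
We indicate how the covers of \cite{OO} appear in Theorem \ref{any}. For $\fs=\mathfrak{sl}_2$ the variety $T$ is a point. By (H), $E$ is a pull-back of $W_{k,m}$ by a function $x$ with $x^2\in K$. If $x\notin K$, Lemma \ref{unique} gives an isomorphism of $\End W_{k,m}$ with its transform under $x\mapsto-x$. This isomorphism is unique, so the algebra descends to the $x^2$-line, where it is some $\End DW_{m'}$ by (H). So $E$ is always equivalent to a pull-back of a confluent hypergeometric equation by an element of $K$, which we again call $x$.

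Let $E$ be of the \PA type, from the first to the fifth, with no fixed singular point apparent. The poles of $x$ and their orders are prescribed by the Poincar\'e ranks. The fixed regular singular points are zeros of $x$. Every other zero has order divisible by the order $e$ of the projective monodromy at $x=0$. Simplicity gives $e\ge2$ for $W_{k,m}$ and $e\ge3$ for $DW_m$. A pull-back of $DW_m$ by a square is a pull-back of $W_{0,2m}$. If we write the orders of the zeros and poles as in \cite{OO}, the remaining possibilities are the following.
\begin{center}
\begin{tabular}{l|l|l}
 & from $W_{k,m}$ & from $DW_m$\\ \hline
P1 & & $(5|5)$\\
P2 & $(3|3)$ & $(3+3|6)$\\
P34 & & $(3|3)$\\
P4 & $(2|2)$ & $(3+1|4)$\\
P3($D_6$) & $(2|1+1)$ & \\
P3($D_7$) & & $(3|2+1)$\\
P5 & & $(1+1|2)$
\end{tabular}
\end{center}
All of these occur in \cite{OO}. For such equations, that list of covers therefore remains complete when rational transformations are replaced by arbitrary closed forms.

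\subsection{Rank three}

\begin{theorem}\label{three}
Let $E$ be a simple irregular system of rank three which is solvable in closed form. Then $E$ is equivalent to one of the following.

a) A pull-back of the hypergeometric equation of ${}_2F_2$ by an algebraic function $x(z)$.

b) A pull-back, by an algebraic function $x(z)$, of $dY/dx=(U+V/x)Y$, where $U=\mathrm{diag}(0,1,t)$, and $t\ne0,1$ and $V$ are constant. This equation is the Laplace transform of \eqref{fuchs}.

c) A pull-back of \eqref{dual} by algebraic functions $x(z)\ne0$ and $t(z)$, with $t$ non-constant. Here $(V,B)$ is an algebraic solution of the sixth \PA equation \eqref{P6}, and the $x$-equation is irreducible.

Conversely, every simple system of type a) or c) is solvable in closed form.
\end{theorem}
\begin{proof}
Apply Theorem \ref{any}. Suppose that $T$ is a point. If $U$ has a double eigenvalue, a twist makes the irregularity equal to one, and (H) gives a). Otherwise a twist and a change of scale give b).

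Suppose that $T$ is a curve. The entries of $U$ have sum zero and non-constant ratios, so they are distinct. After a twist and a change of $x$ we have $U=\mathrm{diag}(0,1,t)$, and $\cB$ is defined over $F=\overline{\C(t)}$.

We extend $\cB$ to a bundle on $\mathbb P^1_F$. At $0$ we take a logarithmic lattice whose exponents do not differ by non-zero integers. At $\infty$ we take a sum of lattices in the three formal summands of rank one. Let $a_1\ge a_2\ge a_3$ be the splitting type. One of the three coordinates at $\infty$ is non-zero on $\mathcal O(a_1)$. Shrinking the corresponding lattice by one step lowers $a_1$ by one. Dually we can raise $a_3$ by one. So we may assume that the bundle is trivial, and the $x$-equation is that of \eqref{dual}.

The matrix of $\partial_t$ has no pole at $0$. Indeed, by integrability a pole of order $j$ would make $j$ a difference of two exponents. At $\infty$, the operator $\partial_t$ preserves the formal summands, and its matrix is $xU'+O(1)$. Hence $\cB$ has the form \eqref{dual} with $V$ and $B$ defined over $F$. This is c).

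We turn to the converse. In case a) it follows from the usual integral representation of ${}_2F_2$. In case c) it suffices to show that a twist of \eqref{dual} is a factor of an elementary $\cN(I)$, with $s=x$. Let $\mu$ be an eigenvalue of $V$. Let $Q$ be the inverse Laplace transform of the minimal extension of $x^{-\mu}\cB$ across $x=0$. Generically $Q$ is an integrable system $\phi$ in $(u,t)$. Its rank is that of the monodromy at $x=0$ minus the identity, so it is at most two. Its $u$-equation is irreducible and Fuchsian, with singular points $0,1,t,\infty$.

We claim that, up to a twist by a system of rank one in $t$, the system $\phi$ is a factor of an elementary Gauss--Manin system with $f=0$. This is clear if $\phi$ has rank one or finite projective monodromy.

If the monodromy is infinite dihedral, $\phi$ is induced from a system of rank one on a double cover of the $u$-line, branched at two or four points. With four points we would have a character of an elliptic curve fixed by a subgroup of finite index in $SL_2(\mathbb Z)$, and such a character has finite order. So the cover is rational, and the system of rank one is $g^\lambda$ up to a twist in $t$.

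Otherwise the projective monodromy is Zariski dense. By \cite{CS} and \cite[Theorem E]{LPT}, $\phi$ is then projectively a factor of the cohomology of a family of abelian varieties, or a pull-back of a fixed equation on a curve. In the second case the fixed equation is Gauss' hypergeometric equation, because $t$ varies \cite{Do}, \cite{Di}. This proves the claim.

Taking the same integrand with $f=u$, we see that a twist of $Q$ is a composition factor of $N(I)$. The Laplace transform is exact, and the converse follows.
\end{proof}

\subsection{R.~Fuchs' Problem}

\begin{lemma}\label{curve}
Suppose that $E$ is equivalent to a pull-back from a curve. Let $e^{q_i}$ be its exponential factors along a prime divisor $D$. Let $q$ and $q'$ be linear combinations of the $q_i-q_j$, with constant coefficients, having poles of orders $a,a'>0$. Then $q^{a'}/q'^{\,a}$ is constant on $D$.
\end{lemma}
\begin{proof}
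Since $E$ is irregular along $D$, the divisor is mapped to a point of the curve. Up to bounded terms, $q$ and $q'$ are then polynomials with constant coefficients in one function, namely a negative fractional power of a local coordinate at that point.
\end{proof}

In case c), suppose that $x$ and $t$ are algebraically independent. Take a polar divisor of $x$ on which $t$ is not constant, and put $q=x$, $q'=tx$. The lemma shows that $E$ does not come from a curve.

\subsubsection{An example from the first \PA equation}
It is natural to ask whether every simple irregular system of rank three, solvable or not, comes from a curve or is of type c). For $b\in\C$ consider the system
$$E_b:\qquad \partial_z^3y+by=(z+2\tau\partial_z)^2y,\qquad\partial_\tau y=\partial_z^2y .$$
It is integrable of rank three, since $z+2\tau\partial_z$ commutes with $\partial_\tau-\partial_z^2$. It governs $\int e^{z\xi+\tau\xi^2}\psi(\xi)\,d\xi$, where
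$$P_b:\qquad\psi''=(\xi^3+b)\psi .$$
Up to scale, $P_b$ is the linear equation of a solution of the first \PA equation with a pole at $t=0$, taken at that pole. The symmetric solution has $b=0$. The flow in $\tau$ is part of the action of $SL_2$ on the Weyl algebra used in \cite{Bo2}.

\begin{theorem}\label{heat}
The system $E_b$ is simple and irregular, and does not come from a curve. It is of type c) if and only if $b=0$.
\end{theorem}
\begin{proof}
The exponential factors along $z=\infty$ are the three determinations of
$$\exp\big(\tfrac35z^{5/3}+\tau z^{4/3}+O(z)\big).$$
At $\tau=0$ we have $y'''=(z^2-b)y$. Its Galois group is irreducible because the slope is $5/3$, and connected because there is no finite singular point. It is not $SO_3$, because no exponential factor is trivial. So $\fs=\mathfrak{sl}_3$. In Lemma \ref{curve} we can take $q\sim z^{5/3}$ and $q'\sim\tau z^{4/3}$. Hence $E_b$ does not come from a curve. By Theorem \ref{three}, it is of type c) if and only if it is solvable.

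The equation $P_0$ is a pull-back of $DW_{1/10}$, so $E_0$ is a factor of an elementary Gauss--Manin system and is solvable.

For any $b$ put $\xi=v^2$. The exponential factors of $P_b$ become $e^{\pm2v^5/5}$, so its direct image under $v\mapsto v^5$ is of Birkhoff type. By (L), there is a Fuchsian connection $\Phi$ on an open subset of the $u$-line such that $P_b$ is a factor of the system of $\int e^{uv^5}\Phi\,du$. Let $I$ be the integrand given by $\Phi$ and $f=zv^2+\tau v^4+uv^5$, $v\neq0$, and put $s=\sigma^5$. Integration in $u$ produces the factor $P_b$ in the variable $\sigma^2v^2$. Integration in $v$ is exact, being an affine quasi-finite direct image followed by a Fourier transform. So $E_b(\sigma^3z,\sigma\tau)$ is a factor of $\cN(I)$ over the $\sigma$-line, and is a rescaling of $E_b$.

Suppose that $E_b$ is solvable. By Proposition \ref{rescale} it has a rescaling which depends only on $s$. Apply Lemma \ref{unique} and put $\sigma=\zeta=e^{2\pi i/5}$. We find that $E_b$ is equivalent to $E_b(\zeta^3z,\zeta\tau)=E_{b'}$, where $b'=\zeta^4b$. The isomorphism of the endomorphism algebras is unique, hence rational, and it has no finite pole. At $\tau=0$ both equations are trace-free, so they are isomorphic over $\C[z]$. By the Fourier transform, $P_b\cong P_{b'}$.

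Write this isomorphism as $\psi\mapsto\alpha\psi+\beta\psi'$ with polynomials $\alpha,\beta$. Then
$$2\alpha'+\beta''=(b'-b)\beta,\qquad \alpha''+2(\xi^3+b)\beta'+3\xi^2\beta=(b'-b)\alpha .$$
If $b'\ne b$, then $\beta\neq0$, and the first equation gives $\deg\alpha=\deg\beta+1$. The left side of the second has degree $\deg\beta+2$, which is impossible. Hence $b=0$.
\end{proof}

\subsubsection{Summary}
Theorems \ref{three} and \ref{heat} and Lemma \ref{curve} give the following answer.

\begin{theorem}
Let $E$ be a simple irregular system of rank three, in any number of variables, which is solvable in closed form. R.~Fuchs' problem has a negative answer for $E$ if and only if $E$ is equivalent to a pull-back, by two algebraically independent functions, of the system \eqref{dual} attached to an algebraic solution of the sixth \PA equation. Every algebraic solution with a simple $x$-equation occurs. The statement is false if solvability is not assumed.
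\end{theorem}

Two questions remain open. We have not decided which of the equations in b) are solvable with elementary integrands. This is tied to the unsolved problem of deciding which Heun equations are of geometric origin. We also have no complete list of the exceptions to R.~Fuchs' problem which are not solvable in closed form.

\end{document}
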